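\documentclass{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\oo}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\lb}{[\![\,}
\newcommand{\rb}{\,]\!]}

\begin{document}

\title[Class numbers of ternary lattices]{Class numbers of ternary quadratic lattices over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E12, 11E20, 11E41; Secondary 11E08, 11R52}
\keywords{Class numbers, ternary lattices, type numbers, dyadic fields}

\begin{abstract}
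W. K. Chan and B.-K. Oh showed how to compute the class number of a positive definite ternary $\z$-lattice recursively, provided that Watson transformations at odd primes bring it to a stable lattice. We give a formula, with no recursion and no local hypothesis, for the class number of every totally positive definite ternary lattice over every totally real field. This also gives the type number of every totally definite quaternion order. The local factors are written in terms of valuations, quadratic defects and Hilbert symbols, with one exception at the ramified dyadic primes. For that factor we give a finite count of bounded size, and we prove that these invariants do not determine it. Over $\z$ we also find the number of classes with each label in an arbitrary genus, and we show that the recursion itself fails at the prime $2$.
\end{abstract}

\maketitle

\section{Introduction}

The mass of a definite genus is a product of local factors, but its class number also depends on the isometries of its lattices. In rank three the problem is equivalent to that of finding type numbers of quaternion orders. For Eichler orders it was solved by Eichler, Pizer and Vign\'eras, among others; see \cite{pi, vi}. K\"orner \cite{ko2} expressed the type number of an arbitrary order through local restricted embedding numbers, which remain to be evaluated. Recent work treats particular families. Luo and Zhou \cite{lz} and Luo, Wang and Zhou \cite{lwz} obtain formulae over $\z$ for the orders of level $(N_1,N_2)$ and the associated extremal genera. These genera have at most two Jordan components at each odd prime, and a restricted structure at $2$. Lin and Xue \cite{lx} refine K\"orner's formula to spinor genera of residually unramified orders.

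Chan and Oh \cite{co} work directly with $\z$-lattices. They attach to a lattice its \emph{label}, which records the order of its isometry group and the norms of the primitive vectors giving its symmetries. For an odd prime $p$, their main result \cite[Theorems 6.2 and 7.7]{co} computes the labels in the fiber of the Watson transformation $\Lambda_p$ over a lattice $N$ from the label of $N$ and local data. They thus obtain the labels, and the class number, of each genus that descends to a stable one through odd primes alone. The prime $2$ is left open there.

In this paper we remove the hypothesis at $2$, the recursion, and the restriction to $\q$. Theorem \ref{main} gives the class number of every totally positive definite ternary lattice $L$ over a totally real field as
$$h(L)=\m(L)+\frac12\sum_\delta H(\delta)\prod_\p s_\p(\delta)+\sum_c H(\delta_c)\prod_\p r_\p(c),$$
where the $H(\delta)$ are normalized relative class numbers of CM extensions. An identity of this shape is a standard trace formula, as in \cite{ko2}. Our contribution is the evaluation, in Section \ref{fixed}, of the factors $s_\p$ and $r_\p$ for all lattices at all primes. The result is in closed form except for rotations of order $4,8,16,\ldots$ at a dyadic prime ramified over $\q$. In particular it is closed for every field of odd discriminant. The exceptional factor is given as a count of residue classes whose size is bounded in terms of the field. In the appendix we prove that this factor is not a function of the invariants which suffice elsewhere.

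Theorem \ref{labels} determines the labels of all classes in any positive definite ternary genus over $\z$. This cannot be done by extending the statement of Chan and Oh to $p=2$, because Proposition \ref{fail} shows that the extension is false.

The idea of counting symmetries as representations by an auxiliary lattice comes from the treatment of stable lattices in \cite[Section 8]{co}. Sections \ref{volume} and \ref{density} supply two tools, for which we claim no priority; we prove them in the form we need. The first is the local mass, which we derive from Beli's classification \cite{be2}. For other approaches see \cite{ko1, un}. The second is the density of representations of a number, which we compute by the Gauss sum method of \cite{ya, hy}; see also \cite{om2}.

We use the language of \cite{om}. Let $F$ be a totally real field with ring of integers $\oo$, and let $L$ be an $\oo$-lattice on a totally positive definite ternary space $(V,Q)$, where $Q(x)=B(x,x)$. It need not be free or integral. We write $\det$ for a Gram determinant, $L^\#$ for the dual, $\tau_y$ for the symmetry in $y$, and
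$$\m(L)=\sum_{[M]\subset\gen(L)}\frac1{\vert O^+(M)\vert}.$$
Classes and proper classes coincide, since $-1$ is improper. At a finite prime $\p$ we fix a uniformizer $\pi$, denote by $q$ the size of the residue field, and put $e=\ord 2$ and $\vert\pi\vert=q^{-1}$. The Hilbert symbol is $(\,,)$. The order of the relative quadratic defect is $d(a)=\sup_x\ord(1-x^2/a)$. For $\alpha\geq0$ let $U_\alpha$ be the group of square classes of units with $d\ge\alpha$. It is trivial for $\alpha>2e$, and $U_{2j}=U_{2j+1}$ for integers $0\le j<e$. For integers $0\le j\le e$,
\begin{equation}\label{U}
\vert U_{2j}\vert=2q^{e-j},\qquad U_{2j}^\perp=U_{2e-2j},
\end{equation}
where $\perp$ refers to the Hilbert symbol. In local arguments we drop the subscript $\p$.

\section{Isometries and class numbers}\label{global}

Scaling $Q$ does not affect $h(L)$, and the formulae of Sections \ref{volume}--\ref{classnumbers} will be invariant under scaling. In deriving them we may therefore assume that $\det V$ is a square. Then $V$ is the space of pure quaternions in an algebra $D$, the form $Q$ is the reduced norm, and $O^+(V)=D^\times/F^\times$.

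Let $\mathcal C$ be the finite set of all $c=\zeta+\zeta^{-1}\in F$ with $\zeta\ne\pm1$ a root of unity, and put
$$\delta_c=\frac{2-c}{2+c}.$$
A nontrivial element of finite order in $O^+(V)$ is of one of two kinds. It may be an involution $-\tau_y$. Otherwise it has trace $1+c$ with $c\in\mathcal C$, and it is the conjugation $\rho_y$ by $1+y$ for a unique $y\in V$ with $Q(y)=\delta_c$. By Witt's theorem its conjugacy class is determined by the square class $\delta$ of $Q(y)$ in the first case, and by $c$ in the second.

For totally positive $\delta$ let $E=F(\sqrt{-\delta})$, with relative discriminant $\mathfrak d$ and quadratic character $\chi_E$. Put
$$H(\delta)=\frac{h_E}{h_F\,[\oo_E^\times:\oo^\times]},\qquad \omega_\p(\delta)=\Big(1-\frac{\chi_E(\p)}q\Big)\vert\mathfrak d\vert_\p^{1/2}.$$
Take $y\in V_\p$ with $Q(y)=\delta$. Its stabilizer in $O^+(V_\p)$ is $T_\p=E_\p^\times/F_\p^\times$. Let $T_\p^0$ be the image of the units of $E_\p$. For $\sigma\in T_\p$ consider
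\begin{equation}\label{orb}
\sum_M\frac{\vol(T_\p^0)}{\vol(T_\p\cap O(M))},
\end{equation}
where $M$ runs over the $T_\p$-orbits of lattices on $V_\p$ that are isometric to $L_\p$ and fixed by $\sigma$. We call this sum $s_\p(\delta)$ when $\sigma=-\tau_y$, and $r_\p(c)$ when $\delta=\delta_c$ and $\sigma=\rho_y$. Both are $0$ if there is no such $y$. We shall see in Section \ref{fixed} that they equal $1$ for almost all $\p$.

\begin{prop}\label{trace}
With $\delta$ running over the totally positive square classes,
$$h(L)=\m(L)+\frac12\sum_\delta H(\delta)\prod_\p s_\p(\delta)+\sum_{c\in\mathcal C}H(\delta_c)\prod_\p r_\p(c).$$
\end{prop}
\begin{proof}
Write $h(L)=\sum_{[M]}\sum_{\sigma\in O^+(M)}\vert O^+(M)\vert^{-1}$ and group the terms by the conjugacy class of $\sigma$ in $O^+(V)$. The identity gives $\m(L)$. If $V$ does not represent $\delta$, then a local factor vanishes by the Hasse principle. Otherwise let $T=E^\times/F^\times$. This group has index $2$ in the centralizer of $-\tau_y$, and it is the whole centralizer of $\rho_y$. Up to that index, the class of $\sigma$ contributes $\sum\vert T\cap O(M)\vert^{-1}$, taken over the $T$-orbits of lattices in $\gen(L)$ fixed by $\sigma$.

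Collect these into orbits of the group $\widehat T$ of finite adelic points, and give $T^0=\prod T_\p^0$ volume $1$. The sum becomes $\vol(T\backslash\widehat T)$ times the product of the sums \eqref{orb}. Let $k$ be the order of the kernel of $\mathrm{Cl}_F\to\mathrm{Cl}_E$. Then $[\widehat T:TT^0]=kh_E/h_F$ and $\vert T\cap T^0\vert=k[\oo_E^\times:\oo^\times]$, so the volume is $H(\delta)$.
\end{proof}

We now fix local measures. Give $\oo$ volume $1$, and give a lattice $X$ volume $\vert\det X\vert^{1/2}$. For $m\neq0$ and $\Omega\subset V$ put
$$\nu(m,\Omega)=\vert m\vert^{-1/2}\int_{\Omega\cap\{Q=m\}}\frac{dy}{dQ}.$$
This is unchanged if $(m,\Omega)$ is replaced by $(t^2m,t\Omega)$, or $(Q,m)$ by $(tQ,tm)$. On $O^+(V)$ take the Haar measure that equals $\vert4\vert\,dx$ at the origin of the chart $x\mapsto1+x$, and put
$$\kappa=\vol(O^+(L)).$$
The projection of $M_2(\oo)$ to the matrices of trace zero has determinant $1/16$, so $PGL_2(\oo)$ has volume $1-q^{-2}$. These measures come from one global gauge form. As the Tamagawa number is $2$, the mass formula reads
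\begin{equation}\label{mass}
\m(L)=2^{1-[F:\q]}\,\vert\zeta_F(-1)\vert\prod_\p\frac{1-q_\p^{-2}}{\kappa_\p};
\end{equation}
compare \cite[Chapter V]{vi}.

\begin{lem}\label{measure}
At every finite prime,
$$s(\delta)=\frac{\omega(\delta)}\kappa\,\nu(\delta,\{y:\tau_y\in O(L)\}),\qquad
r(c)=\frac{\omega(\delta_c)}\kappa\,\nu(\delta_c,\{y:\rho_y\in O(L)\}).$$
\end{lem}
\begin{proof}
Identify $O^+(V)/T$ with the quadric $Q=\delta$ through $y$. On the tangent plane $y^\perp$, the measure $\nu$ is $\vert2\delta\vert^{-1}$ times area. The differential $x\mapsto xy-yx$ of the orbit map multiplies area on $y^\perp$ by $\vert4\delta\vert$. So $\nu$ is the quotient measure if $T$ has the measure that is $\vert2\vert$ times length on $Fy$ at the origin. The projection of $\oo_E$ to $Fy$ has length $\vert\mathfrak d/4\vert^{1/2}$, whence $\vol(T^0)=\omega(\delta)$. The $T$-orbit of $gL$ corresponds to the $O^+(L)$-orbit of $g^{-1}y$, which has measure $\kappa/\vol(T\cap O(gL))$. Now sum over the orbits.
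\end{proof}

\section{The volume of $O^+(L_\p)$}\label{volume}

In Sections \ref{volume}--\ref{fixed} the field $F$ is local. An orthogonal basis $x_1,x_2,x_3$ of $V$ is a \emph{BONG} of $L$ if $x_1\in L$, the value $Q(x_1)$ generates the norm $\mathfrak n(L)$, and $x_2,x_3$ is in the same sense a BONG of the projection of $L$ to $x_1^\perp$. Put $a_i=Q(x_i)$ and $R_i=\ord a_i$. The BONG is \emph{good} if $R_1\le R_3$. For $\{i,j\}=\{1,2\}$ set
\begin{gather*}
g_i=R_{i+1}-R_i,\qquad \xi_i=-a_ia_{i+1},\\
\alpha_i=\min\{g_i/2+e,\ g_i+d(\xi_i),\ g_1+g_2+d(\xi_j)\}.
\end{gather*}
We use the following results of Beli \cite{be1, be2}; see also \cite[Section 3]{he}. When $e=0$, a good BONG is an orthogonal basis of $L$ with $R_1\le R_2\le R_3$, we have $\alpha_i=g_i/2$, and the statements follow from \cite[92:2]{om}.

\begin{enumerate}
\item[(B1)] Good BONGs exist, and a BONG determines its lattice. An orthogonal basis is a good BONG of some lattice if and only if $g_1+g_2\ge0$, $g_i\ge-2e$ and $g_i+d(\xi_i)\ge0$. Each $\alpha_i$ is then nonnegative, and it is an integer if it is at most $2e$.

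\item[(B2)] A lattice with a good BONG splits orthogonally between $x_i$ and $x_{i+1}$ whenever $g_i\ge0$. The resulting summands, which we call \emph{blocks}, have rank one or are binary, improper and modular. If $g_i=-2e$, the summand with BONG $x_i,x_{i+1}$ is a scaled hyperbolic plane or a scaled norm form of the unramified quadratic extension. The vectors $x_3/a_3,x_2/a_2,x_1/a_1$ form a good BONG of $L^\#$.

\item[(B3)] \cite[Theorem 3.1]{be2} A lattice with a good BONG of norms $a_1',a_2',a_3'$, on a space isometric to $V$, is isometric to $L$ if and only if: it has the same $R_i$ and $\alpha_i$; the classes $\eta_1=a_1a_1'$ and $\eta_2=a_3a_3'$ satisfy $\eta_i\in U_{\alpha_i}$; and $(\eta_1,\xi_1)=1$ in case $\alpha_1+\alpha_2>2e$.
\end{enumerate}

Fix a good BONG of $L$. Put $u=\vert U_{\alpha_1}\vert\,\vert U_{\alpha_2}\vert$ and define $n(L)$ by Table I.

\begin{table}[ht]
\centering
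\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}
\hline
condition & $n(L)$\\
\hline\hline
$g_1+g_2>0,\quad \alpha_1+\alpha_2>2e$ & $\vert U_{\alpha_1}\cap\xi_1^\perp\vert\,\vert U_{\alpha_2}\cap\xi_2^\perp\vert$\\
\hline
$g_1+g_2>0,\quad \alpha_1+\alpha_2\le2e$ & $u/2$\\
\hline
$g_1+g_2=0,\quad \alpha_1+\alpha_2=2e$ & $u/2+2(\xi_1,\xi_2)q^e$\\
\hline
$g_1+g_2=0,\quad \alpha_1+\alpha_2<2e$ & $(1-q^{-2})u/2$\\
\hline
\end{tabular}

\medskip
Table I
\end{table}

Let $\phi=1-q^{-2}$ if $g_1+g_2=0$. If $g_1+g_2>0$ and some $g_i=-2e$, let $\phi=1-q^{-1}$ or $1+q^{-1}$ according as $\xi_i$ is a square or not. In all other cases let $\phi=1$.

\begin{prop}\label{kappa}
We have $\kappa=4q^{e-g_1-g_2}\,\phi/n(L)$.
\end{prop}
\begin{proof}
\emph{Step 1: the good BONGs of $L$ give exactly $n(L)$ triples of square classes.} Such a triple has the form $(a_1\eta_1,a_2\eta_1\eta_2,a_3\eta_2)$ with $\eta_i\in U_{\alpha_i}$. It replaces $\xi_i$ by $\xi_i'=\xi_i\eta_j$. Its space is isometric to $V$ if and only if
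\begin{equation}\label{space}
(\xi_1',\xi_2')=(\xi_1,\xi_2).
\end{equation}

Suppose that $g_1+g_2>0$. Substitution shows that $(\alpha_1,\alpha_2)$ is the unique real solution of
\begin{equation}\label{system}
\alpha_i=\min\{g_i/2+e,\ g_i+d(\xi_i),\ g_i+\alpha_j\},\qquad \{i,j\}=\{1,2\}.
\end{equation}
Since $\min\{d(\xi_i'),\alpha_j\}=\min\{d(\xi_i),\alpha_j\}$, every choice of the $\eta_i\in U_{\alpha_i}$ gives the same $\alpha_i$ and satisfies (B1). If $\alpha_1+\alpha_2>2e$, then $(\eta_1,\eta_2)=1$, and the remaining conditions become $(\eta_1,\xi_1)=(\eta_2,\xi_2)=1$. This gives the first row.

If $\alpha_1+\alpha_2\le2e$, then $d(\xi_i)<\alpha_j$ for some $i$. Indeed, otherwise the middle terms of \eqref{system} can be omitted; then some $\alpha_i$ equals $g_i/2+e$, and $\alpha_1+\alpha_2>2e$ follows. For this $i$, the class $\xi_i'$ never lies in $U_{\alpha_j}$, which contains $U_{\alpha_i}^\perp$. So for each $\eta_j$, exactly half of the $\eta_i$ satisfy \eqref{space}. This gives the second row.

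Suppose that $g_1+g_2=0$. Then $g_1$ is even, $\alpha_2=\alpha_1-g_1$, and $\alpha_1+\alpha_2\le2e$, with equality exactly when $\alpha_1=g_1/2+e$. The pair $(\xi_2',\xi_1')$ runs over $U_{\alpha_1}\times U_{\alpha_2}$. Whenever $U_a^\perp\subset U_b$, orthogonality of characters shows that $U_a\times U_b$ contains
$$\tfrac12\vert U_a\vert\,\vert U_b\vert+2(\xi_1,\xi_2)q^e$$
pairs satisfying \eqref{space}. If $\alpha_1+\alpha_2=2e$, all of them preserve the $\alpha_i$, which gives the third row. Otherwise we must discard exactly the pairs in $U_{\alpha_1+1}\times U_{\alpha_2+1}$. Not every pair is discarded, and $\alpha_1\equiv\alpha_2\bmod 2$, so both $\alpha_i$ are odd. Subtraction gives the last row.

\emph{Step 2: good bases.} Call a basis $v_1,v_2,v_3$ of $L$ good if its Gram--Schmidt orthogonalization is a good BONG. This holds if and only if $v_1$ is a norm generator of $L$ and the third dual basis vector is a norm generator of $L^\#$. Necessity follows from (B2). Conversely, the projection $L'$ of $L$ to $v_1^\perp$ has dual $L^\#\cap v_1^\perp$. Hence $\mathfrak n(L')=(\det L')\,\mathfrak n(L'^\#)$ has order $R_2$, as does the norm of the second Gram--Schmidt vector.

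Goodness is thus a condition on a flag in the projective plane of $L/\pi L$. We claim that $q^3\phi$ flags are good. By duality we may assume $g_1\le g_2$. Let $\overline Q$ be the reduction of $a_1^{-1}Q$. If $g_1=g_2=e=0$, the points off the conic $\overline Q=0$ form two sets of $q(q\pm1)/2$ points, each point lying on $q\mp1$ nontangent lines. This gives $q^3-q$ flags.

In all other cases the reduction of $a_3Q$ on $L^\#$ is the square of evaluation at a point $P$. If $g_2>0$, then $P$ is the class of $x_3$. If $g_1=g_2=0<e$, then $P=\sum p_ix_i$ with $p_i^2\equiv a_3/a_i$, and $\overline Q(P)\equiv3a_3/a_1$. So $\overline Q(P)\ne0$ exactly when $g_1+g_2=0$. By (B2), the curve $\overline Q=0$ is a double line or a smooth conic, except that it is a pair of rational or conjugate lines when $g_1=-2e$ and $g_1+g_2>0$. Accordingly there are $q^2$, or $q^2\mp q$, points off it. Each of them other than $P$ lies on $q$ lines avoiding $P$. This proves the claim.

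\emph{Step 3: comparison of volumes.} By (B1), the Gram matrices of good bases with prescribed orthogonalized norms form one free orbit of the upper unipotent subgroup of $GL_3(\oo)$. The Gram--Schmidt coordinates have Jacobian $\vert a_1^2a_2\vert$. So, for the invariant measure $\vert\det S\vert^{-2}dS$ on symmetric matrices, the set of these Gram matrices has volume
$$n(L)\Big(\frac{1-q^{-1}}{2q^e}\Big)^3\frac{\vert a_1^3a_2^2a_3\vert}{\vert a_1a_2a_3\vert^2}.$$
The good bases have volume $(1-q^{-1})^3\phi$ in $GL_3(\oo)$, and the fibers of the Gram map are the $O(L)$-orbits. Hence $\kappa=Cq^{-g_1-g_2}\phi/n(L)$. The constant $C$ does not depend on $V$, because the invariant volume forms can be compared over an algebraic closure. For the lattice of matrices of trace zero in $M_2(\oo)$ we have $g_2=-g_1=2e$, $(\alpha_1,\alpha_2)=(0,2e)$, $n(L)=4q^e$ and $\kappa=\phi$. Therefore $C=4q^e$.
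\end{proof}

\section{Formulae for $\nu(m,X)$}\label{density}

Let $Y=Y_1\perp Y_2\perp\cdots$ be a sum of blocks. Let $Y_i$ have rank $n_i$ and scale $\pi^{f_i}\oo$, and let $b_i\in Q(Y_i)$ generate its norm. Put $\beta_i=\infty$ if $n_i=1$, and $\beta_i=2(f_i-\ord b_i)+d(-\det Y_i)$ if $n_i=2$. Fix $k\in\z$ and set
$$\ell_i=e+f_i-\ord b_i-\vert k-e-f_i\vert,$$
where the bars denote the ordinary absolute value. If all $\ell_i\le0$, put $\ell=0$ and $b=\pi^k$. Otherwise put $(\ell,b)=(\ell_j,b_j)$, where $\ell_j$ is maximal. Let $W$ be the span of the blocks with $k>e+f_i$, and put
$$w=\dim W,\qquad\Delta=(-1)^{\lfloor w/2\rfloor}\det W,\qquad\lambda=\sum_in_i\max\{0,k-e-f_i\}.$$
Let $W'=W\perp\langle-b,b\Delta\rangle$ for even $w$, and $W'=W\perp\langle-\Delta\rangle$ for odd $w$. Let $\epsilon=1$ if the space $W'$ is hyperbolic and $\epsilon=-1$ otherwise; this sign is a product of Hilbert symbols.

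Define $A_k(Y)=0$ unless $\ell$ is even and $\min\{d(bb_i),\beta_i\}\ge\ell_i$ for all $i$. When these conditions hold, define
\begin{equation}\label{A}
A_k(Y)=\begin{cases}
\epsilon\,q^{-(\lambda+\ell)/2}&\text{if $w$ is even and $\Delta\in U_{2e-\ell}$},\\
\epsilon\,q^{-(\lambda+e)/2}&\text{if $w$ is odd and $b\Delta\in U_\ell$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

These numbers are averages of Gauss sums for a suitable character. The set $\mathcal P=\{\pi^{-2\lfloor e/2\rfloor}x^2+y:x,y\in\oo\}$ is an additive group, and $\mathcal P\cap\pi^{-1}\oo=\oo$. Choose a character $\psi$ of $F$ that is trivial on $\mathcal P$ but not on $\pi^{-1}\oo$. Let $I(Y,t)$ be the mean of $\psi(tQ(x))$ over $x\in Y$.

Let $\gamma$ be the Weil index attached to $\psi$ \cite{we}. It is a character of the Witt group, it equals $-1$ on the anisotropic quaternary space, and $\gamma(xy)\gamma(1)=\gamma(x)\gamma(y)(x,y)$. Write $W^t$ for $W$ scaled by $t$. If the dual $Y^*$ of $Y$ under $\psi(2tB)$ lies in $Y$, then Weil's formula for the Fourier transform of $\psi(tQ)$ gives
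\begin{equation}\label{weil}
I(Y,t)=\gamma(FY^t)\,[Y:Y^*]^{-1/2}\,I(Y^*,-t).
\end{equation}

\begin{lem}\label{block}
Let $\ord t=-k$. Then $I(Y_i,t)=0$ unless $\min\{d(tb_i),\beta_i\}\ge\ell_i$. In that case $I(Y_i,t)$ equals $1$ if $k\le e+f_i$, and $q^{-n_i(k-e-f_i)/2}\gamma(FY_i^t)$ if $k\ge e+f_i$.
\end{lem}
\begin{proof}
We have $Y_i^*=\pi^{k-e-f_i}Y_i$, and $\ell_i$ is invariant under $k\mapsto2(e+f_i)-k$. By \eqref{weil} we may therefore assume $k\le e+f_i$. Then $\psi(tQ)$ is a character of $Y_i$, and $\ell_i=-\ord(tb_i)\le e$. The character is trivial if $\ell_i\le0$, so let $\ell_i>0$.

For $z\in\frac12\oo$, the character $x\mapsto\psi(zx^2)$ of $\oo$ is trivial if and only if $z\in\mathcal P$. Indeed, if $z\notin\mathcal P$, then $z$ is congruent modulo $\mathcal P$ to an element $z'$ of negative odd order, and the values $z'x^2$ cover $\pi^{-1}\oo/\oo$. Moreover $tb_i\in\mathcal P$ means $d(tb_i)\ge\ell_i$. This settles rank one.

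In rank two take a basis $v_1,v_2$ with $Q(v_1)=b_i$, put $p=B(v_1,v_2)$, and assume $tb_i\in\mathcal P$. The elements of $\mathcal P\cap tb_i\oo$ are those congruent modulo $\oo$ to some $tb_ix^2$ with $x\in\oo$. So $tQ(v_2)\in\mathcal P$ if and only if $Q(v_2+xv_1)\in\pi^k\oo$ for some $x\in\oo$. Now
$$b_iQ(v_2+xv_1)=(b_ix+p)^2+\det Y_i.$$
Any solution of $z^2\equiv-\det Y_i\bmod b_i\pi^k$ has $z^2\equiv p^2\bmod b_i^2$, and hence $z\equiv\pm p\bmod b_i$. The condition is therefore that $-\det Y_i$ be a square modulo $b_i\pi^k$, which says that $\beta_i\ge\ell_i$.
\end{proof}

\begin{lem}\label{mean}
The mean of $I(Y,t)$ over $\ord t=-k$ is $A_k(Y)$.
\end{lem}
\begin{proof}
Note that $\ell_i\equiv\ord(tb_i)\bmod2$ and $d(xy)\ge\min\{d(x),d(y)\}$. So Lemma \ref{block} shows that $I(Y,t)$ vanishes for all $t$ of order $-k$ unless the conditions preceding \eqref{A} hold. If they hold, the mean is
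$$\frac{q^{-\lambda/2}}{2q^e}\sum_{t\in bU_\ell}\gamma(W^t).$$
Let $k'=2\lceil e/2\rceil$. For a unit $z\equiv1\bmod\pi^{k'}$ we have $I(\langle z\rangle,\pi^{-k'})=I(\langle1\rangle,\pi^{-k'})$, so $\gamma(z)=\gamma(1)$ by Lemma \ref{block}. As $\ell$ is even and at most $e$, it follows that $\gamma$ is constant on $U_{2e-\ell}$. Also $W'$ has even dimension and trivial signed discriminant, so every scaling of it has Weil index $\epsilon$.

For even $w$ this gives $\gamma(W^t)=\epsilon\,(tb,\Delta)\gamma(1)/\gamma(\Delta)$, and we conclude by \eqref{U}. For odd $w$ it gives $\gamma(W^t)=\epsilon\gamma(t\Delta)$. If $z\in U_{2e-\ell}\subset U_\ell$, then $\gamma(xz)=\gamma(x)(x,z)$. Hence $\gamma$ sums to zero on each nontrivial coset of $U_\ell$, and its sum over $U_\ell$ equals its sum over $U_0$. For large even $j$, integrating first in $t$ shows that the mean of $I(\langle1\rangle,t)$ over $\ord t=-j$ is $q^{-j/2}$. Comparison with Lemma \ref{block} gives $\sum_{U_0}\gamma=2q^{e/2}$, as required.
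\end{proof}

\begin{prop}\label{nu}
Let $X$ be a ternary sum of blocks, let $m\neq 0$, and choose $k_0$ with $Q(X)\cup\{m\}\subset\pi^{k_0}\oo$. Then $\nu(m,X)$ is $\vert\det X/m\vert^{1/2}$ times
$$q^{k_0}+\sum_{k=k_0+1}^{\ord m+2e+1}\Big(q^kA_k(X\perp\langle-m\rangle)-q^{k-1}A_k(X\perp\langle-\pi^2m\rangle)\Big).$$
\end{prop}
\begin{proof}
The distribution of $Q$ on $X$ has a locally constant density near $m$. By Fourier inversion, $\nu(m,X)$ is $\vert\det X/m\vert^{1/2}$ times the integral of $\psi(-tm)I(X,t)$ over a large ball. Since $I(X,t)$ is invariant under squares of units, we may replace $\psi(-tm)$ by
$$(1-q^{-1})^{-1}\big(I(\langle-m\rangle,t)-q^{-1}I(\langle-\pi^2m\rangle,t)\big).$$
By Lemma \ref{block} this vanishes on the shell $\ord t=-k$ when $k>\ord m+2e+1$. The ball $\pi^{-k_0}\oo$ contributes $q^{k_0}$, and Lemma \ref{mean} evaluates the remaining shells.
\end{proof}

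\section{Lattices fixed by an isometry}\label{fixed}

\subsection{Symmetries}

For $m\in F^\times$ put
$$L(m)=L\cap\tfrac m2L^\#,\qquad L'(m)=\pi L\cap\tfrac m2L^\#.$$
These lattices are read off from the blocks $Y_i$ of $L$. They are the orthogonal sums of the $\pi^{\max\{j,\,\ord m-e-f_i\}}Y_i$, with $j=0$ and $j=1$ respectively. Define
\begin{equation}\label{sstar}
s^*(m)=\frac{\omega(m\det L)}\kappa\big(\nu(m,L(m))-\nu(m,L'(m))\big).
\end{equation}
Proposition \ref{nu} applies to both terms with $k_0=\ord m-e$. Let $\mathcal M(\delta)$ be the set of $m=\pi^{2j}\delta\det L$, $j\in\z$, such that $f_i\le\ord m\le f_i+2e$ for some $i$. It has at most $3(e+1)$ elements.

\begin{prop}\label{sym}
We have $s(\delta)=\sum_{m\in\mathcal M(\delta)}s^*(m)$.
\end{prop}
\begin{proof}
Each line in $V$ contains a primitive vector $x$ of $L$. If $Q(x)=m\neq0$, then $\tau_x\in O(L)$ if and only if $2B(x,L)\subset m\oo$. So the primitive vectors of norm $m$ that give symmetries are those in $L(m)\setminus L'(m)$. The $i$th block of $L(m)$ has scale of order $\ord m-e+\vert\ord m-e-f_i\vert$. Hence $L(m)$ can represent $m$ only if $f_i\le\ord m\le f_i+2e$ for some $i$. Now apply Lemma \ref{measure} and the invariance of $\nu$.
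\end{proof}

When $e=0$ this simplifies. The lattice $L'(m)$ does not represent $m$. Let the Jordan component of $L$ with scale $m\oo$ have rank $n$ and determinant $m^nu$, and let $\chi$ be the quadratic residue character. Counting solutions modulo $\pi$ gives
\begin{equation}\label{odd}
s^*(m)=\frac{\omega(m\det L)}\kappa\,q^{-\frac12\sum_i\vert R_i-\ord m\vert}\cdot
\begin{cases}
1+\chi(u)&\text{if }n=1,\\
1-\chi(-u)/q&\text{if }n=2,\\
1+\chi(-u)/q&\text{if }n=3.
\end{cases}
\end{equation}
In particular, if $e=0$ and $L$ is modular, then $s(\delta)$ is $1$ or $0$ according as $\ord\delta$ is even or odd.

\subsection{Rotations of order at least three}

\begin{prop}\label{rot}
Let $c\in\mathcal C$.
\begin{enumerate}
\item[(a)] Suppose that $c^2-4$ is a unit. Then $r(c)=1$ if the form of $L$ is equivalent to $b(x^2+cxy+y^2)+az^2$ for some $a,b\in F^\times$, and $r(c)=0$ otherwise.
\item[(b)] If $e=0$ and $c\equiv2\bmod\pi$, then
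$$r(c)=\frac{\omega(\delta_c)}\kappa\,\nu\big(\delta_c,\langle a_2/a_1,\ a_3/a_2,\ a_3/a_1\rangle\big).$$
\item[(c)] If $e=0$ and $c\equiv-2\bmod\pi$, then $r(c)=\sum s^*(m)$. The sum is over those $m\in\mathcal M(\delta_c)$ for which the two entries that remain, after one copy of $\ord m$ is deleted from $R_1,R_2,R_3$, differ by at most $\ord(c+2)$.
\end{enumerate}
\end{prop}

The condition in (a) is a single isometry test. The Jordan type fixes $\ord b$, the unit part of $b$ is immaterial, and the determinant then fixes $a$. The condition always holds when $e=0$ and $L$ is modular.

\begin{proof}
Write $\rho=\rho_y$. The plane $y^\perp$ is a free $E$-module of rank one. On it $\rho$ acts by a root $\zeta\in E$ of $X^2-cX+1$, and $T$ acts through all elements of norm one. The projection to $Fy$ is $(\rho+\rho^{-1}-c)/(2-c)$. So in (a) and (c) every fixed lattice splits along $Fy\perp y^\perp$.

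In (a), the algebra $E$ is split or unramified, and $\oo[\zeta]=\oo_E$. The fixed lattices are the sums of a lattice on $Fy$ and a fractional $\oo_E$-ideal. They have the stated form, and conversely that form has a rotation of trace $1+c$. Each of them has stabilizer $T^0$. Its $T$-orbit is determined by the scales of the two summands, hence by its Jordan type. Thus \eqref{orb} has at most one term, and that term is $1$.

In (c), the axis of $\rho$ gives a symmetry of each fixed lattice. Conversely, let $x$ be a primitive vector of norm $m$ giving a symmetry of $L$. Then $L=\oo x\perp\langle b_1,b_2\rangle$, where $\ord b_1\le\ord b_2$ are the two remaining $R_i$. The multiplier ring of the binary summand in $E$ is $\oo[\sqrt{-b_2/b_1}]$. It contains $\zeta$ if and only if $\ord(b_2/b_1)\le\ord(c^2-4)$. Apply Lemma \ref{measure}.

In (b), put $A=\rho-\rho^{-1}$. Then
$$A(x)=\frac{2+c}2(yx-xy),\qquad\rho=1+\frac A2+\frac{A^2}{2(2+c)}.$$
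As $2(2+c)$ is a unit, $\rho\in O(L)$ if and only if $yx-xy\in L$ for all $x\in L$. The vectors $y$ with this property form the lattice with orthogonal basis $x_ix_j/a_i$, $i<j$, and these vectors have norms $a_j/a_i$. Apply Lemma \ref{measure} again.
\end{proof}

\subsection{Rotations of $2$-power order at a dyadic prime}

The remaining case is $e\ge1$ and $c\equiv0\bmod\pi$. Here the order of the rotation is a power of $2$. If $e=1$, then $c=0$, since $\sqrt2\notin F$.

Let $z_1,z_2,x$ be orthogonal vectors with norms $b,b,a$. For $u\in\oo$ let $J(a,b,u)$ be the lattice spanned by $z_1+\frac u2x$, $z_2+\frac u2x$ and $x$. Put $g=\ord(a/b)$. Call this lattice \emph{admissible} if $g\ge2$, or if $g\in\{0,1\}$ and $u\in2\oo$.

\begin{prop}\label{four}
Let $e=1$. Then $r(0)=0$ unless $L$ or $L^\#$ is isometric to an admissible $J(a,b,u)$. In that case $r(0)$ equals $1/2$ if $g\le2$, equals $q/4$ if $g=3$, and equals $q/2$ if $g\ge4$.
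\end{prop}
\begin{proof}
Here $E=F(i)$ is ramified, $\oo_E=\oo[i]$ and $[T:T^0]=2$. So $2r(0)$ is the number of lattices isometric to $L$ that are fixed by a given rotation $\rho$ of order $4$.

Let $M$ be a fixed lattice. It meets the axis in some $\oo x$. Its projection $M'$ to $x^\perp$ is an $\oo_E$-ideal $\oo z_1\perp\oo z_2$, with $z_2=iz_1$. Since $(i-1)M'=(\rho-1)M\subset M$, the lattice $M$ is the graph of a homomorphism $M'/(i-1)M'\to Fx/\oo x$. Thus the fixed lattices with given $M'$ and $\oo x$ are the $q$ lattices $J(a,b,u)$, $u\in\oo/2\oo$. Duality replaces $g$ by $-g$ if $u\in2\oo$, and by $3-g$ otherwise. Hence $M$ or $M^\#$ is admissible.

In an admissible lattice the first two generators span a $b$-modular summand of determinant
\begin{equation}\label{det}
b^2\Big(1+\frac{a}{2b}u^2\Big),
\end{equation}
whose complement has scale $a\oo$. So the first Jordan component of a fixed lattice has rank at least two exactly when the lattice is admissible. By duality we may assume that this holds for $L$. Then $\ord a$ and $\ord b$, and with them $\oo x$ and $M'$, are determined by $L$. It remains to count the values of $u$. For $g\le1$ there is one.

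For $g\geq2$, the unit in \eqref{det} is an invariant of the lattice, up to squares and modulo $2^g$. If $g=2$, it determines $u$ modulo $2$, because a square congruent to $1$ modulo $2$ is congruent to $1$ modulo $4$. If $g=3$, it lies in two square classes, each for $q/2$ values of $u$. If $g\ge4$, it is always a square. Conversely, for $g\ge3$ the binary summands are proper and represent $Q(z_1-z_2)=2b$. Two of them with the same determinant lie on isometric spaces and have norm group $b\oo$, so they are isometric by \cite[93:16]{om}. Their complements are then isometric as well. The counts are therefore $1$, $q/2$ and $q$.
\end{proof}

For general $e$ and $m\in\mathcal M(\delta_c)$, consider the vectors $x\in L(m)\setminus\pi L$ such that $Q(x)\equiv m\bmod4\pi m$ and the two rotations with axis $Fx$ and trace $1+c$ preserve $L$.

\begin{prop}\label{wild}
Let $e\ge1$ and $c\equiv0\bmod\pi$. These vectors form a union of cosets of $4\pi L(m)$. If $N_c(m)$ is the number of cosets, then
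$$r(c)=\frac{\omega(\delta_c)}{\kappa\,q^{4e+2}}\sum_{m\in\mathcal M(\delta_c)}\left\vert\frac{\det L(m)}{m^3}\right\vert^{1/2}N_c(m).$$
Thus at most $3(e+1)q^{6e+3}$ vectors need to be tested, whatever $L$ is.
\end{prop}
\begin{proof}
Let $x$ be such a vector, and let $x'=x+4\pi z$ with $z\in L(m)$. Since $2B(L(m),L(m))\subset m\oo$, we have $Q(x')\equiv m\bmod4\pi m$. By the local square theorem, $Q(ux')=Q(x)$ for some $u\in1+2\pi\oo$. The vector
$$v=\frac{x+ux'}2=\frac{1+u}2\,x+2\pi uz$$
lies in $L(m)$ and has $Q(v)\equiv m\bmod\pi m$. So $\tau_v\in O(L)$. As $\tau_v$ carries $Fx$ to $Fx'$, the first assertion follows.

A power of a rotation of even order with axis $Fx$ is $-\tau_x$. So, as in Proposition \ref{sym}, every axis occurring in Lemma \ref{measure} is spanned by a vector of $L(m)\setminus\pi L$ of norm $m$, for a unique $m\in\mathcal M(\delta_c)$. The condition on the axis is invariant under multiplication by units, and $1+4\pi\oo$ consists of squares. Hence the $\nu$-measure of these vectors is $\vert m\vert^{-1/2}\vert4\pi m\vert^{-1}$ times the volume of our union of cosets. That volume is $N_c(m)\vert4\pi\vert^3\vert\det L(m)\vert^{1/2}$.
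\end{proof}

\section{Class numbers}\label{classnumbers}

\begin{thm}\label{main}
Let $L$ be any totally positive definite ternary lattice over a totally real field $F$. Let $S$ consist of the dyadic primes and the primes at which $L_\p$ is not modular, and let $S_c$ be the union of $S$ and the primes dividing $c^2-4$. Let $\mathcal D$ be the finite group of totally positive square classes with even order outside $S$. Then
\begin{align*}
h(L)={}&2^{1-[F:\q]}\,\vert\zeta_F(-1)\vert\prod_{\p\in S}\frac{1-q_\p^{-2}}{\kappa_\p}\\
&+\frac12\sum_{\delta\in\mathcal D}H(\delta)\prod_{\p\in S}\ \sum_{m\in\mathcal M_\p(\delta)}s_\p^*(m)
+\sum_{c\in\mathcal C}H(\delta_c)\prod_{\p\in S_c}r_\p(c).
\end{align*}
Here $\kappa_\p$ is given by Proposition \ref{kappa}. The number $s_\p^*(m)$ is given by \eqref{odd} at nondyadic primes, and by \eqref{sstar} and Proposition \ref{nu} at all primes. The number $r_\p(c)$ is given by Propositions \ref{rot} and \ref{four}, unless $\p^2\mid2$ and $\p\mid c$, in which case it is given by Proposition \ref{wild}.
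\end{thm}
\begin{proof}
Insert \eqref{mass} and the results of Section \ref{fixed} into Proposition \ref{trace}. For $\p\notin S$ we have $\kappa_\p=1-q_\p^{-2}$, and $s_\p(\delta)$ is $1$ or $0$ according as $\ord_\p\delta$ is even or odd. For $\p\notin S_c$ we have $r_\p(c)=1$.
\end{proof}

\begin{cor}
The type number of any $\oo$-order $\mathcal O$ in a totally definite quaternion algebra over $F$ is given by Theorem \ref{main}, applied to $L=\{x-\bar x:x\in\mathcal O\}$ with the reduced norm.
\end{cor}
\begin{proof}
Both globally and locally, $\mathcal O$ is the set of integral elements $x$ with $x-\bar x\in L$. So $\mathcal O$ and $L$ have the same stabilizer in the adelic group of $D^\times/F^\times$, and the two numbers count the same double cosets.
\end{proof}

\begin{exam}
Let $L=\langle1,1,2^n\rangle$ over $\z$, with $n\ge5$. This lattice does not descend to a stable one through odd primes. We have $S=\{2\}$, $\alpha_1=1$ and $\alpha_2>2$. So $n(L_2)=2$, $\kappa=2^{2-n}$ and $\m(L)=2^{n-6}$. The difference $\nu(m,L(m))-\nu(m,L'(m))$ equals
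$$2^{1-n/2},\quad2^{(3-n)/2},\quad2^{1-n/2},\quad2^{4-n}\qquad\text{for}\quad m=1,\ 2,\ 4,\ 2^n,$$
and it vanishes for the other powers of $2$. Further, $H(1)=\omega(1)=1/2$, $H(2)=1$, $\omega(2)=2^{-3/2}$, $r_2(0)=1$ and $r_2(\pm1)=0$. Hence
$$h(L)=\begin{cases}
2^{n-6}+2^{n/2-2}+1&\text{if $n$ is even},\\
2^{n-6}+3\cdot2^{(n-7)/2}+1&\text{if $n$ is odd}.
\end{cases}$$
\end{exam}

\begin{exam}
As a check at a ramified prime, take $L=\langle1,1,1\rangle$ over $\z[\sqrt2]$. Here $q=e=2$, $\alpha_1=\alpha_2=2$ and $n(L_\p)=16$, so $\kappa=3/4$. Since $\zeta_F(-1)=1/12$, the mass is $1/24$, and $L$ is alone in its genus. Proposition \ref{nu} gives $\nu(1,L)=1+1-\frac12$ and $\nu(2,L)=2(1+1+\frac12-\frac14)$. With $\omega(1)=1/2$ we get $s^*(1)=1$ and $s^*(2)=2$. As $H(1)=1/4$, the term $\delta=1$ is $9/24$, in agreement with the nine symmetries of $L$.
\end{exam}

\section{Labels of classes}

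Now let $F=\q$, and let $L$ have scale $\z$. For a lattice $M$, let $t_m(M)$ be the number of symmetries $\tau_x\in O(M)$ with $x$ primitive in $M$ and $Q(x)=m$. The label of $M$ \cite[Definition 6.1]{co} is $\lb\vert O(M)\vert;m_1,m_2,\ldots\rb$, where the $m_i$ are nondecreasing and each $m$ occurs $t_m(M)$ times. Only divisors of $2\det M$ occur.

\subsection{Large isometry groups}

By \cite[Section 4]{co}, a lattice of scale $\z$ with an isometry of order greater than $2$ has one of the Gram matrices
$$\left(\begin{smallmatrix}2a&-a&-a\\-a&2a&0\\-a&0&b\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}2a&-a&0\\-a&2a&0\\0&0&b\end{smallmatrix}\right),\quad
\langle a,a,b\rangle,\quad
\left(\begin{smallmatrix}2a&0&-a\\0&2a&-a\\-a&-a&b\end{smallmatrix}\right)$$
with $a,b$ coprime. The groups and symmetries of these lattices are listed there. The parameters, and whether the axis of rotation splits off, are invariants. So the only repetitions are the three lattices with $48$ isometries, each of which occurs twice.

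The greatest common divisor of the $2\times2$ minors is a genus invariant. For the four matrices it is $a$, $a\gcd(3,b)$, $a$ and $a\gcd(2,a)$. Together with $\det L$, this leaves at most five candidates. Let $\mathcal E$ be the set of classes of those candidates that are locally isometric to $L$ at the primes dividing $2\det L$.

Next let $z_1,z_2,z_3$ be orthogonal vectors with positive integral norms $m_1,m_2,m_3$. Let $C\subset\mathbb F_2^3$ be a subspace with no vector of weight one, and put
$$M(\mathbf m,C)=\Big\{\tfrac12\sum u_iz_i:\ u_i\in\z,\ (u_1,u_2,u_3)\bmod2\in C\Big\}.$$
Let $\mathcal F$ be the set of pairs $(\mathbf m,C)$, up to simultaneous permutation, such that $m_1m_2m_3=\vert C\vert^2\det L$, the lattice $M(\mathbf m,C)$ is locally isometric to $L$ at the primes dividing $2\det L$, and its class is not in $\mathcal E$.

\subsection{The labels of a genus}

\begin{thm}\label{labels}
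Let $L$ be any positive definite ternary $\z$-lattice of scale $\z$.
\begin{enumerate}
\item[(a)] The classes in $\gen(L)$ with more than $8$ isometries are those in $\mathcal E$. The classes with exactly $8$ isometries correspond bijectively to $\mathcal F$, and $M(\mathbf m,C)$ has label $\lb8;m_1,m_2,m_3\rb$ when $m_1\le m_2\le m_3$.
\item[(b)] For $m\mid2\det L$, the number of classes with label $\lb4;m\rb$ is
$$b_m=H(m\det L)\prod_{p\mid2\det L}s_p^*(m)-4\sum_{M\in\mathcal E\cup\mathcal F}\frac{t_m(M)}{\vert O(M)\vert}.$$
\item[(c)] The number of classes with label $\lb2\rb$ is
$$\m(L)-\frac12\sum_{m\mid2\det L}b_m-\sum_{M\in\mathcal E\cup\mathcal F}\frac2{\vert O(M)\vert}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Outside $\mathcal E$, the group $O(M)$ is elementary abelian of order $2$, $4$ or $8$. If the order is $8$, its symmetries come from three orthogonal primitive vectors $z_i$, unique up to order and signs. The identity $2v=\sum(v-\tau_{z_i}v)$ shows that $M=M(\mathbf m,C)$ for a pair that is unique up to permutation. Conversely every $M(\mathbf m,C)$ admits the three symmetries $\tau_{z_i}$, and the $z_i$ are primitive in it. This proves (a).

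Let $Q(y)=m$. In the proof of Proposition \ref{trace}, keep only those lattices fixed by $-\tau_y$ in which $y$ is a primitive vector. This condition is local and invariant under $\widehat T$. By the proofs of Lemma \ref{measure} and Proposition \ref{sym}, the local factor becomes $s_p^*(m)$, which is $1$ for $p\nmid2\det L$. Thus
$$\sum_{[M]\subset\gen(L)}\frac{t_m(M)}{\vert O^+(M)\vert}=\frac12H(m\det L)\prod_{p\mid2\det L}s_p^*(m).$$
A class with label $\lb4;m\rb$ contributes $1/2$ to the left side, which gives (b). Part (c) follows from the definition of $\m(L)$.
\end{proof}

\subsection{The Watson transformation at $2$}

For a lattice $L$ of scale $\z$ we have $\Lambda_2(L)=\{x\in L:Q(x)\in2\z\}$. As in \cite{co}, let $\Gamma_2^L(N)$ be the set of $M\in\gen(L)$ with $\Lambda_2(M)=N$. Its classes are its $O(N)$-orbits.

\begin{prop}\label{fail}
There exist $L$ and two lattices $N,N'\in\gen(\Lambda_2(L))$ with the same label such that $\Gamma_2^L(N)$ has two classes and $\Gamma_2^L(N')$ has one.
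\end{prop}
\begin{proof}
With respect to bases $v_1,v_2,v_3$, let
$$K\cong\begin{pmatrix}2&0&0\\0&5&2\\0&2&9\end{pmatrix},\qquad
K'\cong\begin{pmatrix}2&1&0\\1&5&2\\0&2&10\end{pmatrix}.$$
Both have determinant $82$ and are isometric to $\langle1,1,2\rangle$ over $\z_2$. Their unimodular components over $\z_{41}$ have determinants $10$ and $9$, which are both squares. So they lie in one genus. In each of them the only vectors of norm $2$ are $\pm v_1$. The complement of $v_1$ is a scaling of $5x^2+4xy+9y^2$, whose only isometries are $\pm1$. Both groups are therefore $\{\pm1,\pm\tau_{v_1}\}$, and $N=2K$ and $N'=2K'$ have label $\lb4;8\rb$.

Put $L=2K+\z v_2$. Exactly two cosets of $\langle1,1,2\rangle$ modulo $2$ have norm congruent to $1$ modulo $4$, namely those of the first two basis vectors. Hence $L_2\cong\langle1,4,8\rangle$ and $\Lambda_2(L)=N$. All odd values of $L_2$ are congruent to $1$ modulo $4$. So each of the two fibers consists of the two overlattices of index $2$ obtained from those cosets. On $K/2K$ the symmetry $\tau_{v_1}$ is trivial, and the fiber has two orbits. On $K'/2K'$ it sends $v_2$ to $v_2-v_1$, and the fiber has one.
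\end{proof}

\appendix

\section{Rotations of order $4$ at a ramified dyadic prime}

One would like to replace Proposition \ref{wild} by a formula in $q$, $e$, and the orders, defects and Hilbert symbols of products of $-1$, $2$, $2\pm c$, $a_1$, $a_2$, $a_3$. We show that no such formula exists.

Let $\varpi=1-\zeta_8$. Let $F_1$ and $F_2$ be the extensions of $\q_2(\zeta_8)$ defined by the Eisenstein equations
$$\pi^4=\varpi\qquad\text{and}\qquad\pi^4=\varpi(1+\pi).$$
By Krasner's lemma and weak approximation, both are completions of totally real fields. Both have $q=2$ and $e=16$. Take $c=0$ and $L=\langle1,2,4\rangle$. All the elements listed above are squares in both fields, so all the invariants agree. In particular, so do $\kappa$ and $\omega(1)$.

\begin{prop}
The factor $r(0)$ of $L$ over $F_2$ is twice the factor over $F_1$, and it is not zero.
\end{prop}
\begin{proof}
Use orthonormal coordinates in which $L=\oo\oplus\sqrt2\,\oo\oplus2\oo$. For $y=(w_1,w_2,w_3)$ of norm $1$, the matrix of $\rho_y$ has diagonal entries $w_j^2$, and its other entries are $w_jw_k\pm w_l$. So $\rho_y\in O(L)$ if and only if all $w_j\in\oo$ and
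$$w_1w_2\equiv w_3,\quad w_2w_3\equiv w_1\pmod{\sqrt2},\qquad w_1w_3\equiv w_2\pmod2.$$
Put $w_2=w_1w_3+2z$, $A=1+w_1^2$ and $A'=1+w_3^2$. These conditions and the equation $Q(y)=1$ become
$$w_1,w_3,z\in\oo,\qquad w_3A,\ w_1A'\in\sqrt2\,\oo,\qquad AA'+4(z^2+w_1w_3z)=2.$$
If $w_1$ or $w_3$ were not a unit, then $A$ and $A'$ would both be units, which is impossible. So both are units, and
\begin{equation}\label{AA}
\ord A=\ord A'=8,\qquad AA'\equiv2\pmod4.
\end{equation}
Given \eqref{AA}, there are two values of $z$ if $AA'\equiv2\bmod4\pi$, and none otherwise. The translation $w_1\mapsto w_1+\pi^{12}$ exchanges these two cases. Since $\nu=dw_1\,dw_3/\vert2w_2\vert$, Lemma \ref{measure} shows that $r(0)$ is $\omega(1)/(\kappa\vert2\vert)$ times the volume of the set \eqref{AA}.

Write $w_1=i+\varpi x$ and $w_3=i+\sqrt2\,\varpi^{-1}x'$, where $i^2=-1$. The first condition in \eqref{AA} says that $x$ and $x'$ are units. The elements $2i/\varpi$ and $\sqrt2\,i\varpi$ of $\z_2[\zeta_8]$ are both congruent to $\varpi^3$ modulo $2$. So the second condition reads
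$$(xx')^2\big(1+\varpi^3(x^{-1}+x'^{-1})\big)\equiv1\pmod2.$$
Put $u=(xx')^{-1}-1$. The congruence forces $\ord u\ge6$, hence $x'^{-1}\equiv x\bmod\varpi$, and it is equivalent to
$$u^2\equiv\varpi^3(1+x)^2x^{-1}\pmod{\pi^{16}}.$$
For each $x$, the solutions $u$ form either the empty set or one coset of $\pi^8\oo$.

Half of the units $x$ have $\ord(1+x)\ge2$, and for these $u=0$ is a solution. For the other half, $x\equiv1+\pi\bmod\pi^2$ and the right side has order $14$. Then there is a solution if and only if $(\varpi/\pi^4)^3\equiv x\bmod\pi^2$. This never holds in $F_1$ and always holds in $F_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{be1} C. N. Beli, \emph{Integral spinor norm groups over dyadic local fields}, J. Number Theory \textbf{102} (2003), 125--182.

\bibitem{be2} C. N. Beli, \emph{A new approach to classification of integral quadratic forms over dyadic local fields}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1599--1617.

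\bibitem{co} W. K. Chan and B.-K. Oh, \emph{Class numbers of ternary quadratic forms}, arXiv:1304.5829.

\bibitem{he} Z. He, \emph{On $n$-ADC integral quadratic lattices over algebraic number fields}, arXiv:2306.00334.

\bibitem{hy} Z. He and Z. Yang, \emph{Local densities of quadratic polynomials over non-dyadic fields and unramified dyadic fields}, arXiv:2407.09076.

\bibitem{ko1} O. K\"orner, \emph{\"Uber die zentrale Picard-Gruppe und die Einheiten lokaler Quaternionenordnungen}, Manuscripta Math. \textbf{52} (1985), 203--225.

\bibitem{ko2} O. K\"orner, \emph{Traces of Eichler--Brandt matrices and type numbers of quaternion orders}, Proc. Indian Acad. Sci. Math. Sci. \textbf{97} (1987), 189--199.

\bibitem{lx} Y. Lin and J. Xue, \emph{The spinor type number formula for totally definite quaternion orders}, arXiv:2601.07171.

\bibitem{lwz} Y. Luo, T. Wang and H. Zhou, \emph{Ternary quadratic genera and generalized Hurwitz class numbers via quaternion orders}, arXiv:2611.12528.

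\bibitem{lz} Y. Luo and H. Zhou, \emph{An explicit type number formula for quaternion orders of level $(N_1,N_2)$}, arXiv:2410.10882.

\bibitem{om2} O. T. O'Meara, \emph{Local characterization of integral quadratic forms by Gauss sums}, Amer. J. Math. \textbf{79} (1957), 687--709.

\bibitem{om} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem{pi} A. Pizer, \emph{Type numbers of Eichler orders}, J. Reine Angew. Math. \textbf{264} (1973), 76--102.

\bibitem{vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\bibitem{we} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{ya} T. Yang, \emph{An explicit formula for local densities of quadratic forms}, J. Number Theory \textbf{72} (1998), 309--356.

\bibitem{un} \emph{A uniform closed formula for local densities of dyadic quadratic lattices}, preprint, arXiv:2612.10202.

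\end{thebibliography}

\end{document}
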